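\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the square-root coalescence bound\\[1.5mm]
for Collatz-type maps}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
\noindent
We give a short, self-contained proof of the coalescence theorem of
Petojevi\'c and Tamura. For the canonical Collatz-type map with coprime
base $\ell$ and multiplier $m$, where $m^{\ell-1}<\ell^\ell$, let
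$f_n(c)$ be the probability that orbits starting at distance $c\ne0$
have had no balanced meeting by time $n\ge1$. The theorem states that
\[
 \frac2\ell\sqrt{\frac2{\pi(n+1)}}\le f_n(c)\le
 \min\left\{1,C_{\ell,m}\sqrt{\frac{1+\log(2+|c|)}{n+1}}\right\},
\]
where $C_{\ell,m}$ is effectively computable. We obtain the upper bound
by summing a single one-step drift inequality over time. No estimate at
return times is needed, and all bases, including $\ell=2$, are treated
together. The argument also gives their finite absorption certificate
for general residues.
\end{quotation}

\tableofcontents

\section{\textbf{Introduction}}\label{sec:intro}

This paper concerns the time that two orbits of a Collatz-type map take
to merge. The model case is
\begin{equation}\label{eq:collatz}
 T(x)=
 \begin{cases}
  x/2,&x\text{ even},\\
  (3x+1)/2,&x\text{ odd},
 \end{cases}
\end{equation}
whose positive orbits are all conjectured to contain $1$. Our purpose is
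to simplify the proof of the known sharp bound for the tail of the
merging time.

For single orbits of \eqref{eq:collatz}, Terras \cite{Terras} and Everett
\cite{Everett} showed that the starting values whose orbit drops below
them have density one. Tao \cite{Tao} showed that almost all orbits, in
logarithmic density, attain almost bounded values. Gon\c{c}alves,
Greenfeld and Madrid \cite{GGM} carried Tao's theorem over to the
generalized maps considered here.

For pairs of orbits, merging patterns of consecutive integers were
studied by Garner \cite{Garner} and by Elia and Tucker \cite{ET}. Duran
\cite[Corollary~C]{Duran} showed that almost all consecutive integers
merge, and Leen \cite[Theorem~2.11]{Leen} obtained the uniform
square-root bound for \eqref{eq:collatz}. The closest earlier work is
that of Petojevi\'c and Tamura \cite{PT}, who proved the bound for all
coprime parameters with negative drift. The three theorems below are
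theirs. Our contribution is the proof of the upper bound, and no result
of \cite{Duran,Leen,PT} is assumed.

\subsection*{Main coalescence results}

Fix coprime integers $\ell,m\ge2$. A \emph{residue system} consists of
integers $r_j\equiv-mj\pmod\ell$, $0\le j<\ell$, with $r_0=0$. For $x$ in
$\Z_\ell=\varprojlim\Z/\ell^a\Z$, write $r(x)=r_{x\bmod\ell}$, and let
$e(x)$ be $0$ if $\ell\mid x$ and $1$ otherwise. The associated map is
\[
 T(x)=\frac{m^{e(x)}x+r(x)}{\ell}.
\]
The system is \emph{canonical} if $0\le r_j<\ell$ for all $j$.
Put $q_n(x)=\sum_{t<n}e(T^tx)$. For $c\in\Z$ and a Haar-distributed
$\beta\in\Z_\ell$, the \emph{balanced coalescence time} is
\[
 \tau_c=\inf\{n\ge0:T^n\beta=T^n(\beta+c),\ q_n(\beta)=q_n(\beta+c)\}.
\]
We write $f_n(c)=\Pb(\tau_c>n)$ and $L_c=1+\log(2+|c|)$.

\medskip
\noindent\textbf{The two-sided bound.}
Suppose that the system is canonical and has negative drift, that is,
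\begin{equation}\label{eq:H}
 m^{\ell-1}<\ell^\ell .
\end{equation}
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, all $c\ne0$ and $n\ge1$
satisfy
\[
 \frac2\ell\sqrt{\frac2{\pi(n+1)}}\le f_n(c)\le
 \min\left\{1,C_{\ell,m}\sqrt{\frac{L_c}{n+1}}\right\},
\]
and $C_{\ell,m}$ can be computed from $\ell$ and $m$. This is the main
result of \cite{PT}, where it appears as Theorems~13.19 and~13.49.
Composite $\ell$ and $m<\ell$ are allowed.

\medskip
\noindent\textbf{Other residue systems.}
Theorem~\ref{thm:general} extends the upper bound to the admissible
systems that pass the finite test of \cite[Theorem~13.38]{PT}. We do not
revisit the rigidity theorem or the density applications of that paper.

\subsection*{Method and relation to earlier proofs}

The two orbits always satisfy a relation $y=m^kx+b$, where the level $k$
is the difference of their branch counts. The level moves like a delayed
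simple random walk. The difficulty is to show that $b$ is small often
enough when $k=0$.

In \cite{PT} this is done excursion by excursion. The proof uses a block
Lyapunov estimate, supermartingales on both half-lines, tightness and
contraction at returns, Gaussian bounds for a killed walk, and survival
estimates over successive returns (Lemmas~13.5, 13.8, 13.12--13.16 and
13.18 there). The case $\ell=2$ draws on a separate argument.

Two observations replace these steps. First, if $x$ always denotes the
orbit with the smaller branch count, then $b/m^k$ is multiplied at each
step by $m^{e(x)}/\ell$, up to a bounded error. Hence
$U=\theta^k|b/m^k|^s$ contracts in mean in one step, with an error that
decays geometrically in $k$. Second, this error sums over time to a
constant multiple of the expected time $g_0$ spent at level zero, plus
initial terms. Markov's inequality then shows that large values of $b$
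account for at most half of $g_0$, again up to initial terms. Small values
account for a bounded amount, since each one offers a chance to merge.
This bounds $g_0$, and the tail estimate follows.

Several ingredients are taken from \cite{PT}: the relation chain,
fractional moments, the valuation count during a delay, the descent route,
the initial waiting period of length $O(L_c)$, and the idea of the lower
bound. A geometric weight in the level also occurs in
\cite[Section~11]{PT}, within one excursion. Summing a drift inequality is
a standard device \cite[Ch.~14]{MT}, and the count of visits in
Lemma~\ref{lem:occupation} is a discrete form of Tanaka's formula.
We know \cite{Duran,Leen} only through the accounts in \cite{Beale,PT},
and so make no claim about overlap with their methods for the map
\eqref{eq:collatz}.

\subsection*{Organization}

Section~\ref{sec:notation} fixes notation and states two classical facts.
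Section~\ref{sec:chain} constructs the chain and proves the three
estimates that depend on the residues. Section~\ref{sec:tails} proves the
two-sided bound. Section~\ref{sec:general}, which is not needed for it,
treats general residues. Section~\ref{sec:problems} poses two questions.

\section{\textbf{Notation and definitions}}\label{sec:notation}

Logarithms are natural, and time indices start at $0$.
Table~\ref{tab:notation} lists the remaining notation.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{0.76\textwidth}@{}}
\toprule
Symbol&Meaning\\
\midrule
$\N_0$&The nonnegative integers\\
$v_p(b)$&The exponent of the prime $p$ in $b$\\
$\nu(b)$&The largest $i$ with $\ell^i\mid b$, with $\nu(0)=\infty$;
 note that $\nu(mb)=\nu(b)$\\
$u_n(k)$&The probability that a simple symmetric random walk started at
 $k\ge0$ is positive at all times $0,\ldots,n$\\
$\Pb_\xi$, $\E_\xi$&Probability and expectation for a chain started at $\xi$\\
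\bottomrule
\end{tabular}
\caption{Notation.}\label{tab:notation}
\end{table}

\noindent\textbf{Lifting the exponent.}
Let $p$ be prime and $a>1$ an integer with $a\equiv1\pmod p$, and with
$a\equiv1\pmod4$ if $p=2$. Then
\begin{equation}\label{eq:LTE}
 v_p(a^k-1)=v_p(a-1)+v_p(k)\qquad(k\ge1).
\end{equation}

\smallskip
\noindent\textbf{Survival of a simple walk.}
For $n\ge1$ and $i=\lfloor n/2\rfloor$, the reflection principle
\cite[Ch.~III]{Feller} and Wallis' inequality give
\begin{equation}\label{eq:wallis}
 u_{n-1}(1)=4^{-i}\binom{2i}{i}\ge\frac1{\sqrt{\pi(i+1/2)}}
 \ge\sqrt{\frac2{\pi(n+1)}}.
\end{equation}

\section{\textbf{The relation chain}}\label{sec:chain}

\subsection{States and transitions}

In this subsection the residue system is arbitrary.
A \emph{state} is a pair $(k,b)\in\N_0\times\Z$, and $k$ is its
\emph{level}. The state is \emph{active} if $\ell\nmid b$.
Let $x\in\Z_\ell$ and $y=m^kx+b$. A \emph{step}, whose \emph{digit} is
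the initial value of $x\bmod\ell$, consists of two operations.
\begin{enumerate}
\item If $k=0$ and $e(x)>e(y)$, exchange $x$ with $y$ and replace $b$ by
$-b$.
\item Replace $(x,y)$ by $(x',y')=(Tx,Ty)$, and replace $(k,b)$ by
\begin{equation}\label{eq:step}
 k'=k+e(y)-e(x),\qquad
 b'=\frac{m^{e(y)}b+r(y)-m^{k'}r(x)}{\ell}.
\end{equation}
\end{enumerate}
The pair $(k',b')$ depends only on $(k,b)$ and the digit.

\begin{lemma}[relation chain]\label{lem:chain}
\leavevmode
\begin{enumerate}
\item[(a)] The pair $(k',b')$ is a state, and $y'=m^{k'}x'+b'$.
\item[(b)] If the initial $x$ is Haar distributed, the digits are
independent and uniform. The successive states $\xi_t=(k_t,b_t)$ therefore
form a Markov chain.
\item[(c)] The state $(0,0)$ is absorbing. For $\xi_0=(0,c)$ and
$x=\beta$, its hitting time $\tau$ equals $\tau_c$.
\item[(d)] From an inactive state the level does not change. From an
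active state, one digit leads to level $k+1$, a second digit leads to
level $|k-1|$, and all other digits preserve the level.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The exchange ensures $k'\ge0$, so the numerator of $b'$ is an integer.
Since $k'+e(x)=k+e(y)$, this numerator equals $\ell(y'-m^{k'}x')$. It thus
lies in $\Z\cap\ell\Z_\ell=\ell\Z$.

(b) Suppose that $x$ is Haar distributed given the earlier digits. The
next digit is then uniform. Given this digit as well, the exchange is
determined, and each of $x,y$ is uniform on a class modulo $\ell$. As
$T(j+\ell z)=T(j)+m^{e(j)}z$ and $m$ is a unit of $\Z_\ell$, the point
$x'$ is again conditionally Haar distributed.

(c) By \eqref{eq:step}, the state $(0,0)$ is fixed. At time $t$ the two
points are $T^t\beta$ and $T^t(\beta+c)$ in some order, and
$k_t=|q_t(\beta+c)-q_t(\beta)|$. When $k_t=0$, their difference is
$\pm b_t$.

(d) Exactly one digit makes $x$ divisible by $\ell$, and exactly one makes
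$y$ divisible by $\ell$. These digits coincide if and only if
$\ell\mid b$. For every other digit, $e(x)=e(y)=1$.
\end{proof}

\subsection{A one-step Lyapunov bound}

From here through Theorem~\ref{thm:upper}, the residues are canonical and
\eqref{eq:H} holds. The function
\[
 \varphi(s)=\frac1\ell\sum_{j\bmod\ell}\left(\frac{m^{e(j)}}\ell\right)^s
\]
has $\varphi(0)=1$ and $\varphi'(0)=\frac{\ell-1}\ell\log m-\log\ell<0$.
A search therefore finds rational numbers $s,\theta\in(0,1)$ with
$\varphi(s)<\theta^2$. Fix them, and put
\[
 U(k,b)=\theta^k\left(\frac{|b|}{m^k}\right)^s .
\]

\begin{lemma}[drift]\label{lem:drift}
Every state $\xi=(k,b)$ satisfies
\[
 \E_\xi U(\xi_1)\le\theta\,U(\xi)+\theta^{k-1}\mathbf1_{\{\xi\ne(0,0)\}}.
\]
\end{lemma}

\begin{proof}
Both sides vanish at $(0,0)$. In general, \eqref{eq:step} gives
\begin{equation}\label{eq:normalized}
 \frac{b'}{m^{k'}}=\frac{m^{e(x)}}\ell\cdot\frac b{m^k}
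   +\frac{m^{-k'}r(y)-r(x)}\ell,
\end{equation}
and the last term has absolute value at most $1$. An exchange preserves
$|b|$ and lowers $e(x)$. So, whether or not one occurs, the digit $j$
yields
\[
 \left(\frac{|b'|}{m^{k'}}\right)^s
 \le\left(\frac{m^{e(j)}}\ell\right)^s\left(\frac{|b|}{m^k}\right)^s+1.
\]
Multiply by $\theta^{k'}\le\theta^{k-1}$, average over $j$, and use
$\varphi(s)<\theta^2$.
\end{proof}

\subsection{Gaps and descent}

Fix a prime $p\mid\ell$, and put $a=m^{2p-2}$ and $A=\ell+2+v_p(a-1)$.
The identity \eqref{eq:LTE} applies to this $a$.

\begin{lemma}[gaps]\label{lem:gaps}
Let $\sigma\ge0$ be the first time at which the state is active. There are
numbers $\gamma_k$ such that $\E_{(k,b)}(\sigma+1)\le\gamma_k$ for all
$k\ge1$ and $b\in\Z$, and
\[
 \sum_{k=1}^H\gamma_k\le AH\qquad(H\ge1).
\]
\end{lemma}

\begin{proof}
If $\ell\mid b$, the digit $j$ keeps the level $k$ and gives
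\[
 b'=m^{e(j)}\frac b\ell-\delta_j,\qquad
 \delta_j=\frac{m^kr(j)-r(m^kj)}\ell\in\Z,\qquad\delta_0=0.
\]
Let $w_k=\min_j\nu(\delta_j)$. Since $r(x)+r(-x)=\ell$ whenever
$\ell\nmid x$, we have $\delta_1+\delta_{-1}=m^k-1$. Hence
\begin{equation}\label{eq:wk}
 w_k\le v_p(m^k-1)\le v_p(a^k-1)=v_p(a-1)+v_p(k).
\end{equation}

If $\nu(b)>w_k$, some digit gives $\nu(b')\le w_k$. Otherwise the digit
$0$ would show that $\ell^{w_k+1}$ divides $b/\ell$, and the remaining
digits would show that it divides every $\delta_j$. The chain therefore
reaches $\nu(b)\le w_k$ in expected time at most $\ell$.

If $1\le\nu(b)\le w_k$, then $\nu(m^{e(j)}b/\ell)=\nu(b)-1<\nu(\delta_j)$,
so every digit gives $\nu(b')=\nu(b)-1$. At most $w_k$ further steps thus
lead to an active state.

Take $\gamma_k=\ell+w_k+1$. The bound on the sum follows from
\eqref{eq:wk} and
$\sum_{k\le H}v_p(k)=\sum_{i\ge1}\lfloor H/p^i\rfloor\le H$.
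\end{proof}

\begin{lemma}[descent]\label{lem:descent}
From each state $(0,b)$, an explicit finite word of digits leads to
$(0,0)$.
\end{lemma}

\begin{proof}
It suffices to pass from $(0,b)$, $b\ne0$, to a state of level zero with
smaller $|b|$. If $\ell\mid b$, the digit $0$ leads to $(0,b/\ell)$.

Suppose that $\ell\nmid b$. Use the digit $0$ if $b>0$. If $b<0$, use the
digit $-b$, which causes an exchange. In both cases the next state is
$(1,b_1)$, where
\[
 1\le b_1=T(|b|)=\lceil m|b|/\ell\rceil\le\ell|b|,
\]
because \eqref{eq:H} implies $m<\ell^2$. Zero digits now remove the
factors $\ell$ from $b_1$, giving an active state $(1,b_2)$ with
$1\le b_2\le b_1$. Since $\ell\nmid b_2$, we have $b_2<\ell|b|$. The digit
that makes $y$ divisible by $\ell$ then leads to $(0,b_3)$, where
\[
 0\le b_3=\frac{b_2-r(x)}\ell=\lfloor b_2/\ell\rfloor<|b|.\qedhere
\]
\end{proof}

\section{\textbf{Occupation times and square-root tails}}\label{sec:tails}

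\subsection{Comparison with level zero}

Fix an initial state $\xi_0=(k_0,b_0)$ and a horizon $n\ge1$. Put
\[
 g_h=\sum_{t<n}\Pb(k_t=h,\ \tau>t)\quad(h\ge0),\qquad D=1+k_0+g_0.
\]
Only finitely many states can be reached by time $n$, so all expectations
up to that time are finite.

\begin{lemma}[occupation times]\label{lem:occupation}
For $t\le n$ and every integer $H\ge1$,
\[
 \E k_t\le D,\qquad\sum_{h<H}g_h\le\ell ADH.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, the mean increment of $k_t$ is zero at positive
levels and at $(0,0)$. It is at most $1$ at the other states of level
zero. Thus $\E k_t\le k_0+g_0\le D$.

Fix $h\ge1$, and let $\alpha_h$ be the expected number of times $t<n$ at
which the state is active and has level $h$. The process $\min\{k_t,h\}$
has the mean increments just described, except that the mean increment is
$-1/\ell$ at active states of level $h$. Therefore
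\[
 0\le\E\min\{k_n,h\}\le k_0+g_0-\alpha_h/\ell,
 \qquad\text{so}\qquad 1+\alpha_h\le\ell D.
\]

Cut the set of times spent at level $h$ after each active time. Inactive
steps preserve the level, so each piece is an interval running from a
stopping time to the first active time at or after it. By
Lemma~\ref{lem:gaps}, a piece has expected size at most $\gamma_h$, given
the history at its start. Of the pieces starting before $n$, all but
possibly the last end at an active time before $n$. Their expected number
is thus at most $1+\alpha_h$, and $g_h\le\ell D\gamma_h$. Sum over
$1\le h<H$ and add $g_0\le D$.
\end{proof}

\subsection{The uniform upper bound}

\begin{proposition}[a bound from every state]\label{prop:state}
There is an effectively computable $C_1=C_1(\ell,m)$ such that, for every
state $\xi_0=(k_0,b_0)$ and every $n\ge1$,
\[
 \E_{\xi_0}\min\{\tau,n\}\le C_1\bigl(1+k_0+U(\xi_0)\bigr)\sqrt n.
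\]
\end{proposition}

\begin{proof}
Take $H=\lceil\sqrt n\,\rceil$. Lemma~\ref{lem:occupation} and Markov's
inequality give
\begin{equation}\label{eq:split}
 \E\min\{\tau,n\}=\sum_{h<H}g_h+\sum_{t<n}\Pb(k_t\ge H)
 \le\ell ADH+\frac{nD}H\le(2\ell A+1)D\sqrt n.
\end{equation}
It remains to bound $D$ independently of $n$.

By partial summation and Lemma~\ref{lem:occupation},
\[
 \sum_{h\ge0}\theta^hg_h
 =(1-\theta)\sum_{i\ge1}\theta^{i-1}\sum_{h<i}g_h
 \le\frac{\ell AD}{1-\theta}.
\]
Let $S=\sum_{t<n}\E U(\xi_t)$. Summing Lemma~\ref{lem:drift} over time
gives $S\le U(\xi_0)+\theta S+\sum_h\theta^{h-1}g_h$. Consequently,
\begin{equation}\label{eq:S}
 S\le B\bigl(U(\xi_0)+D\bigr),\qquad B=\frac{\ell A}{\theta(1-\theta)^2}.
\end{equation}

The set $F=\{(0,b):0<U(0,b)\le2B\}$ is finite and does not depend on
$\xi_0$ or $n$. Lemma~\ref{lem:descent} supplies a computable $\lambda$
such that every state of $F$ has an absorbing word of length at most
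$\lambda$. Then
$\Pb(t<\tau\le t+\lambda)\ge\ell^{-\lambda}\Pb(\xi_t\in F)$, and summation
over $t$ yields
\[
 \sum_{t\ge0}\Pb(\xi_t\in F)\le K:=\lambda\ell^\lambda .
\]
Every other nonabsorbing state of level zero has $U>2B$. By \eqref{eq:S},
\[
 g_0\le K+\frac S{2B}\le K+\frac{U(\xi_0)+D}2 .
\]
Since $D=1+k_0+g_0$ is finite, it follows that
$D\le2(1+k_0+K)+U(\xi_0)$. Inserting this in \eqref{eq:split} proves the
claim with $C_1=2(1+K)(2\ell A+1)$.
\end{proof}

\begin{theorem}[uniform upper bound]\label{thm:upper}
For canonical residues satisfying \eqref{eq:H}, there is an effectively
computable $C_{\ell,m}$ such that, for all $c\ne0$ and $n\ge1$,
\begin{equation}\label{eq:upper}
 \E\min\{\tau_c,n\}\le C_{\ell,m}\sqrt{L_cn},\qquad
 f_n(c)\le\min\left\{1,C_{\ell,m}\sqrt{\frac{L_c}{n+1}}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
Start at $(0,c)$, and let $N$ be the least positive integer with
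$\theta^N|c|^s\le1$. Since $\log(1/\theta)\ge1-\theta$, we have
$N\le L_c/(1-\theta)$. Iterating Lemma~\ref{lem:drift} gives
\[
 \E U(\xi_N)\le\theta^N|c|^s+\frac1{\theta(1-\theta)}
 \le C_2:=1+\frac1{\theta(1-\theta)}.
\]
By Lemma~\ref{lem:chain}(d), the mean increment of $k_t^2$ is $0$ or
$2/\ell$. Hence $\E k_N\le(\E k_N^2)^{1/2}\le\sqrt N$. Apply
Proposition~\ref{prop:state} at time $N$ to obtain
\[
 \E\min\{\tau_c,n\}
 \le\min\{N,n\}+C_1\bigl(1+\sqrt N+C_2\bigr)\sqrt n
 \le\bigl(1+C_1(2+C_2)\bigr)\sqrt{Nn}.
\]
This is the first bound, with
$C_{\ell,m}=(1+C_1(2+C_2))/\sqrt{1-\theta}$. The second follows from
$(n+1)f_n(c)\le\E\min\{\tau_c,n+1\}$.
\end{proof}

\subsection{The uniform lower bound}

We recast the argument of \cite[Theorem~13.49]{PT} as an induction.

\begin{theorem}[uniform lower bound]\label{thm:lower}
For every residue system, with or without \eqref{eq:H}, and for all
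$c\ne0$ and $n\ge1$,
\[
 f_n(c)\ge\frac2\ell\,u_{n-1}(1)\ge\frac2\ell\sqrt{\frac2{\pi(n+1)}}.
\]
\end{theorem}

\begin{proof}
We claim that $\Pb_{(k,b)}(\tau>n)\ge u_n(k)$ for all states and all
$n\ge0$. This is clear if $k=0$ or $n=0$. For $k,n\ge1$,
\[
 u_{n-1}(k)\ge u_n(k)=\tfrac12u_{n-1}(k-1)+\tfrac12u_{n-1}(k+1).
\]
By Lemma~\ref{lem:chain}(d), the law of the next level $k'$ is a mixture
of staying at $k$ and taking a simple random walk step. So
$\E u_{n-1}(k')\ge u_n(k)$, and the claim follows by induction on $n$.

From $(0,b)$ with $\ell\mid b$, the chain moves to $(0,b/\ell)$ or
$(0,mb/\ell)$. Started at $(0,c)$, it is therefore in an active state of
level zero at time $\nu(c)$. It then moves to level $1$ with probability
$2/\ell$. The claim gives
$f_n(c)\ge f_{n+\nu(c)}(c)\ge\frac2\ell u_{n-1}(1)$, and \eqref{eq:wallis}
completes the proof.
\end{proof}

\begin{remark}
As noted in \cite{PT}, the factor $2/\ell$ can be omitted if no state
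$(0,b)$ with $b\ne0$ can be absorbed in one step. The chain must then
visit level $1$ before absorption, and the claim applies at its first
visit. For canonical residues, one-step absorption requires
$m|b|=|r(x)-r(y)|\le\ell-2$, so it cannot occur when $m\ge\ell-1$.
\end{remark}

\section{\textbf{General residues and the absorption certificate}}
\label{sec:general}

A residue system is \emph{admissible} if $mj+r_j>1$ for $1\le j<\ell$.
Following \cite{PT}, put
\[
 R=\max_j|r_j|,\qquad C_0=\frac{R(\ell+1)}{\ell^2-m}.
\]
Let $d$ be the largest integer coprime to $\ell m$ that divides
$(\ell-1)r_1$ and all the differences $r_j-r_1$ with $j\ne0$.

\begin{theorem}[finite certificate]\label{thm:general}
Let the system be admissible and satisfy \eqref{eq:H}. If $d\nmid c$, then
$\tau_c=\infty$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tau_c<\infty$ almost surely for every $c\in d\Z$;
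\item[(ii)] every state $(0,c)$ with $d\mid c$ and $0<|c|\le C_0$ has an
absorbing word;
\item[(iii)] the bounds \eqref{eq:upper} hold for all nonzero $c\in d\Z$,
with a constant depending on the system.
\end{enumerate}
The constant in \textup{(iii)} is computable from the system and the words
in \textup{(ii)}.
\end{theorem}

\begin{proof}
We first rederive the obstruction of \cite[Proposition~13.37]{PT}. Write
$[k]=(m^k-1)/(m-1)$ and $\Phi(k,b)=b-r_1[k]$. An exchange changes only the
sign of $\Phi$. From $k'+e(x)=k+e(y)$ we get
\[
 [k']=m^{e(y)}[k]+e(y)-m^{k'}e(x).
\]
Modulo $d$ we have $r(\cdot)\equiv r_1e(\cdot)$ and $\ell r_1\equiv r_1$,
so \eqref{eq:step} gives
\[
 \ell\,\Phi(k',b')\equiv m^{e(y)}\Phi(k,b)\pmod d.
\]
Thus the chain can neither enter nor leave the set
$\mathcal S=\{\Phi\equiv0\pmod d\}$. Its states of level zero are the
$(0,c)$ with $d\mid c$. This proves the first assertion.

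The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate.
Assume (ii), and restrict the chain to $\mathcal S$. The proof of
Theorem~\ref{thm:upper} used the canonical residues in three places.

In Lemma~\ref{lem:drift}, the last term of \eqref{eq:normalized} now has
absolute value at most $2R/\ell\le R$. The lemma therefore holds with
$R^{-s}U$ in place of $U$.

In Lemma~\ref{lem:gaps}, only \eqref{eq:wk} needs a substitute. If
$\ell^w$ divides every $\delta_j$, then
$m^kr(j)\equiv r(m^kj)\pmod{\ell^w}$ for all $j$. Squaring and summing over
$j\bmod\ell$ shows that $\ell^w$ divides $(m^{2k}-1)Q$, where
$Q=\sum_jr_j^2>0$. Hence $w_k\le v_p(Q)+v_p(a^k-1)$, and the lemma holds
with $A$ increased by $v_p(Q)$.

In Lemma~\ref{lem:descent}, admissibility still gives $b_1=T(|b|)\ge1$.
The same word then ends at $(0,b_3)$ with
\[
 |b_3|\le\frac{b_1+R}\ell\le\frac{m|b|+R(\ell+1)}{\ell^2},
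\]
which is less than $|b|$ when $|b|>C_0$. Together with (ii), this gives an
absorbing word from every state of level zero in $\mathcal S$.

The proofs of Lemma~\ref{lem:occupation}, Proposition~\ref{prop:state} and
Theorem~\ref{thm:upper} now apply on $\mathcal S$ and yield (iii).
\end{proof}

\section{\textbf{Open problems}}\label{sec:problems}

The argument identifies the order of the tail but says little about its
constant. The first question below comes from \cite[Section~14]{PT}.

\begin{problem}[The leading coefficient]
For a canonical system with $\ell\ge3$ satisfying \eqref{eq:H}, and for
fixed $c\ne0$, decide whether $\sqrt n\,f_n(c)$ converges.
\end{problem}

\begin{problem}[The size of the constant]
The factor $K=\lambda\ell^\lambda$ in Proposition~\ref{prop:state} uses
only one absorbing word from each state. Determine how the best constant
in \eqref{eq:upper} depends on $\ell$ and $m$.
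\end{problem}

\begin{thebibliography}{99}

\bibitem{Beale}
R.~Beale, \emph{Three is a magic number: minimum-budget coalescence in
generalised Collatz maps -- the exceptional case of multiplier three},
arXiv:2612.31375 (2026).

\bibitem{Duran}
Said Duran, work on density-one balanced coalescence of consecutive
integers (2026), as cited in \cite{PT} and \cite{Beale}.

\bibitem{ET}
M.~Elia and A.~Tucker, \emph{Consecutive integers and the Collatz
conjecture}, Integers \textbf{15} (2015), A54.

\bibitem{Everett}
C.~J. Everett, \emph{Iteration of the number-theoretic function
$f(2n)=n$, $f(2n+1)=3n+2$}, Adv. Math. \textbf{25} (1977), 42--45.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~I, 3rd ed., Wiley, 1968.

\bibitem{Garner}
L.~E. Garner, \emph{On heights in the Collatz $3n+1$ problem}, Discrete
Math. \textbf{55} (1985), 57--64.

\bibitem{GGM}
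F.~Gon\c{c}alves, R.~Greenfeld and J.~Madrid, \emph{Generalized Collatz
maps with almost bounded orbits}, Indiana Univ. Math. J. \textbf{74}
(2025).

\bibitem{Leen}
Leen, work on synchronization rates for the Collatz map (2026), as cited
in \cite{PT} and \cite{Beale}.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic
Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem{PT}
A.~Petojevi\'c and S.~Tamura, \emph{Coalescence of orbits, natural density
of invariant sets and primes for Collatz-type maps}, arXiv:2611.39424
(2026).

\bibitem{Tao}
T.~Tao, \emph{Almost all orbits of the Collatz map attain almost bounded
values}, Forum Math. Pi \textbf{10} (2022), e12.

\bibitem{Terras}
R.~Terras, \emph{A stopping time problem on the positive integers}, Acta
Arith. \textbf{30} (1976), 241--252.

\end{thebibliography}

\end{document}
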